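\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ds}[1]{\big\langle #1\big\rangle_{n}}
\newcommand{\qds}[1]{\big\langle #1\big\rangle_{n}^{q}}
\newcommand{\schub}{\mathfrak{S}}
\newcommand{\KP}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
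\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\comp}{comp}

\begin{document}

\title[Divided symmetrization in all degrees]{Divided symmetrization in all degrees: quasisymmetric functions and Hall--Littlewood positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nadeau and Tewari computed the divided symmetrization of quasisymmetric polynomials of degree $n-1$, and related this operator to a decomposition due to Aval--Bergeron--Bergeron. We remove the hypothesis on the degree from both results, for Postnikov's operator and for its $q$-analogue. In particular, a fundamental quasisymmetric polynomial of any degree is annihilated as soon as it has more variables than its composition has parts. We then prove the conjecture of Nadeau--Spink--Tewari that the $q$-divided symmetrization of every Schubert polynomial is Hall--Littlewood positive, and extend it to all Hessenberg functions.
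\end{abstract}

\maketitle

\section{Introduction}
To compute volumes of permutahedra, Postnikov \cite{Pos} attached to a polynomial $f$ in the variables $\x_n=(x_1,\dots,x_n)$ its \emph{divided symmetrization} $\ds{f}$. This is the value at $q=1$ of the \emph{$q$-divided symmetrization} of \cite{NTq},
\[
\qds{f}\coloneqq\sum_{w\in S_n}w\cdot\left(f\;\frac{\prod_{i+1<j\le n}(qx_i-x_j)}{\prod_{i<j\le n}(x_i-x_j)}\right).
\]
If $f$ is homogeneous of degree $d$, the result is a symmetric polynomial of degree $d-n+1$. For $d=n-1$ and $q=1$ it is the integral of $f$ over the permutahedral variety, and larger degrees give torus-equivariant integrals.

Nadeau and Tewari \cite{NT} proved two theorems about the case $d=n-1$. The first says that a quasisymmetric function $f$ of degree $n-1$ satisfies
\begin{equation}\label{eq:NT}
\sum_{j\ge1}f(1^j)z^j=\frac{\sum_{m=1}^n\ds{f(\x_m)}z^m}{(1-z)^n}.
\end{equation}
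In terms of fundamental quasisymmetric functions, this means that $\ds{F_\alpha(\x_m)}=\delta_{m,\ell(\alpha)}$ for $\alpha\vDash n-1$. The second concerns the decomposition $K_n^\dagger\oplus K_n$ of the polynomials of degree $n-1$ found by Aval--Bergeron--Bergeron \cite{ABB}, where $K_n$ comes from the ideal of quasisymmetric polynomials (see Section~\ref{sec:background}). It says that $\ds{f}$ is the sum of the coefficients of the component of $f$ in $K_n^\dagger$.

These results were given $q$-analogues in \cite{NTq}, again in degree $n-1$. The problem behind them was to understand $\ds{\schub_w}$ for a Schubert polynomial $\schub_w$, and in degree $n-1$ a combinatorial rule was found in \cite{NTf}. Higher degrees were taken up by Nadeau, Spink and Tewari \cite{NST}. They factored the operator at $q=1$ in all degrees, deduced that $\ds{\schub_w}$ has nonnegative coefficients, and conjectured that $\qds{\schub_w}$ is Hall--Littlewood positive. Related equivariant positivity results at $q=1$ appear in \cite{ST}.\smallskip

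We extend both theorems of \cite{NT} to every degree, and we prove this conjecture. For a composition $\alpha$ write $\x^\alpha=x_1^{\alpha_1}\cdots x_{\ell(\alpha)}^{\alpha_{\ell(\alpha)}}$. The linear \emph{packing} map $\pk$ sends $x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}$, with $i_1<\dots<i_\ell$ and all $\alpha_k>0$, to $\x^\alpha$. If the argument of $\ds{\cdot}$ involves variables $x_i$ with $i>n$, they are set to zero.

\begin{theorem}\label{thm:1}
Let $f=\sum_\alpha c_\alpha F_\alpha$ be any quasisymmetric function without constant term. For $1\le m\le n$ we have
\begin{equation}\label{eq:mainF}
\qds{f(\x_m)}=\sum_{\ell(\alpha)=m}c_\alpha\qds{\x^\alpha}.
\end{equation}
At $q=1$ we also have
\begin{equation}\label{eq:mainM}
\sum_{j\ge1}\ds{\pk f(\x_j)}z^j=\frac{\sum_{m\ge1}\ds{f(\x_m)}z^m}{(1-z)^n}.
\end{equation}
\end{theorem}

Since $\ds{\x^\alpha}=1$ for $\alpha\vDash n-1$, in degree $n-1$ these are the two forms of \eqref{eq:NT}. The theorem reduces everything to packed monomials. One cannot expect a further reduction, as every monomial becomes packed after multiplication by the symmetric polynomial $x_1\cdots x_n$.

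The second theorem of \cite{NT} rests on the vanishing of $\ds{pF_\alpha(\x_n)}$ when $\alpha$ is nonempty and $\deg p+|\alpha|=n-1$. We show that the length of $\alpha$ can take the place of its size.

\begin{theorem}\label{thm:2}
Let $n\ge1$.
\begin{enumerate}
\item If $\alpha$ is a nonempty composition, $p\in\bQ[\x_n]$ is homogeneous and $\deg p+\ell(\alpha)<m\le n$, then $\qds{p\,F_\alpha(\x_m)}=0$.
\item Let $f\in\bQ[\x_n]$ be homogeneous of any degree $d\ge n-1$, and write $f=g+h$ with $g\in K_{d+1}^\dagger$ and $h\in K_{d+1}$. Then $g$ and $h$ lie in $\bQ[\x_n]$, and $\qds{f}=\qds{g}$.
\end{enumerate}
\end{theorem}

The strict inequality in (1) is needed, as $p=1$, $\alpha\vDash n-1$ and $m=\ell(\alpha)$ show.

Our last result is the conjecture stated in \cite[Section 2]{NST}. Let $P_\mu(\x_n;t)$ be the Hall--Littlewood polynomials, indexed by partitions with at most $n$ parts, and let $\bN=\{0,1,2,\dots\}$.

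\begin{theorem}\label{thm:3}
For every Schubert polynomial $\schub_w\in\bZ[\x_n]$ we have
\[
\qds{\schub_w}=q^{\binom{n-1}{2}}\sum_\mu b_{w,\mu}(q^{-1})\,P_\mu(\x_n;q^{-1})\qquad\text{with } b_{w,\mu}(t)\in\bN[t].
\]
\end{theorem}

We prove this for an operator attached to an arbitrary Hessenberg function (Theorem~\ref{thm:hess}). The proofs of Theorems~\ref{thm:1} and~\ref{thm:2} are elementary. That of Theorem~\ref{thm:3} combines Watanabe's theory of Kra\'skiewicz--Pragacz modules with a vanishing theorem of Broer, and it does not give a combinatorial rule for $b_{w,\mu}$.\medskip

\textbf{Outline of the article:} Section~\ref{sec:background} fixes notation, and Section~\ref{sec:basic} gives two ways to produce polynomials in the kernel of the operator. Theorems~\ref{thm:1} and~\ref{thm:2}(1) are proved in Section~\ref{sec:qsym}, and Theorem~\ref{thm:2}(2) in Section~\ref{sec:decomposition}. Section~\ref{sec:schubert}, which is independent of these two sections, proves Theorem~\ref{thm:3} and disproves two natural strengthenings of it. The appendix contains a telescoping computation.

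\section{Background}\label{sec:background}

\subsection{Compositions and quasisymmetric polynomials}
A composition $\alpha$ is a finite sequence of positive integers, with sum $|\alpha|$ and length $\ell(\alpha)$. We write $\alpha\vDash d$ if $|\alpha|=d$. We allow the empty composition $\varnothing$, and put $\ell^+(\alpha)\coloneqq\max(\ell(\alpha),1)$.

The monomial quasisymmetric polynomial $M_\alpha(\x_m)$ is the sum of the monomials in $\x_m$ whose packing is $\x^\alpha$. For $\alpha\vDash d$, the fundamental quasisymmetric polynomial $F_\alpha(\x_m)$ is the sum of $x_{i_1}\cdots x_{i_d}$ over the words $1\le i_1\le\dots\le i_d\le m$ with $i_k<i_{k+1}$ whenever $k$ is a proper partial sum of $\alpha$. Thus $F_\varnothing=1$, while $F_\alpha(\x_m)$ equals $0$ if $m<\ell(\alpha)$ and $\x^\alpha$ if $m=\ell(\alpha)$.

Let $\alpha\ne\varnothing$, and let $\alpha^-$ be obtained by lowering the last part by one, deleting it if it becomes zero. Separating the words that end in $m$ gives
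\begin{equation}\label{eq:last}
F_\alpha(\x_m)=F_\alpha(\x_{m-1})+x_mF_{\alpha^-}(\x_{m^-}),\qquad m^-\coloneqq m-\ell(\alpha)+\ell^+(\alpha^-).
\end{equation}
Cutting a word after its letters $\le i$ gives, for $1\le i<m$,
\begin{equation}\label{eq:coproduct}
F_\alpha(\x_m)=\sum_{\beta,\gamma}F_\beta(x_1,\dots,x_i)F_\gamma(x_{i+1},\dots,x_m).
\end{equation}
The sum is over the pairs whose concatenation or near-concatenation is $\alpha$. All of them satisfy $\ell^+(\beta)+\ell^+(\gamma)\le\ell(\alpha)+1$.

\subsection{Catalan monomials}
We call a monomial $\x^\bc\in\bQ[\x_n]$ of any degree \emph{$n$-Catalan} if $c_1+\dots+c_i\ge i$ for all $i<n$. Let $K_n^\dagger$ be the span of the $n$-Catalan monomials of degree $n-1$. Each of these has divided symmetrization $1$ \cite[Proposition 3.5]{Pos}. Let $K_n$ be the component of degree $n-1$ of the ideal of $\bQ[\x_n]$ generated by the $F_\alpha(\x_n)$ with $\alpha\neq\varnothing$.

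\begin{theorem}[{\cite[Theorem 4.1]{ABB}; see \cite[Section 5.2]{NT}}]\label{thm:ABB}
The component of degree $n-1$ of $\bQ[\x_n]$ is the direct sum $K_n^\dagger\oplus K_n$.
\end{theorem}

\section{$q$-divided symmetrization}\label{sec:basic}

\subsection{Basic properties}
From now on $t=q^{-1}$. Let $\sym_n$ denote the sum over all permutations of $\x_n$, and let $\partial_{w_0}f=\sym_n\big(f/\prod_{i<j}(x_i-x_j)\big)$. Set
\[
\Omega(x_1,\dots,x_n)\coloneqq\prod_{i=1}^{n-1}\frac1{x_i-tx_{i+1}}\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}.
\]
We work with the rescaled operator
\begin{equation}\label{eq:D}
D_n(f)\coloneqq t^{\binom{n-1}2}\qds f=\partial_{w_0}\Big(f\prod_{j>i+1}(x_i-tx_j)\Big)=\sym_n\big(f\,\Omega(\x_n)\big)
\end{equation}
on $\bQ(t)[\x_n]$. It commutes with multiplication by symmetric polynomials. It lowers degrees by $n-1$, and so vanishes in degrees less than $n-1$.

The next lemma is the argument of \cite{Pet} and \cite[Section 3.1]{NT} with the parameter $t$ present; compare \cite{NTq}.

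\begin{lemma}\label{lem:split}
Let $f=(x_i-tx_{i+1})\,g(x_1,\dots,x_i)\,h(x_{i+1},\dots,x_n)$ with $1\le i<n$. If $D_i(g)=0$ or $D_{n-i}(h)=0$, then $D_n(f)=0$.
\end{lemma}

\begin{proof}
We have
\[
f\,\Omega(\x_n)=g\,\Omega(x_1,\dots,x_i)\cdot h\,\Omega(x_{i+1},\dots,x_n)\cdot\prod_{a\le i<b}\frac{x_a-tx_b}{x_a-x_b}.
\]
The last factor is invariant under $S_i\times S_{n-i}$, so the sum over this subgroup is already zero.
\end{proof}

\subsection{Inserting a variable}
For a polynomial $\phi$ in $n-1\ge1$ variables, let $\phi^{(k)}$ be its value at $(x_1,\dots,x_{k-1},x_{k+1},\dots,x_n)$, and define the polynomial
\[
\Theta\phi\coloneqq\phi^{(1)}+\sum_{k=1}^{n-1}x_k\,\frac{\phi^{(k+1)}-\phi^{(k)}}{x_k-x_{k+1}}.
\]

\begin{lemma}\label{lem:insert}
We have $D_n(\Theta\phi)=0$ for every $\phi$.
\end{lemma}

The proof is in Appendix~\ref{app}. Relations of a similar shape to Lemmas~\ref{lem:split} and~\ref{lem:insert} are known in the two-parameter shuffle algebra \cite{GN}.

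\begin{corollary}\label{cor:base}
If $1\le\ell(\alpha)<n$, then $D_n\big(F_\alpha(\x_{\ell(\alpha)+1})\big)=0$.
\end{corollary}

\begin{proof}
Let $\ell=\ell(\alpha)$ and $\phi=\x^\alpha$. The words contributing to $F_\alpha(\x_{\ell+1})$ arise from $1^{\alpha_1}\cdots\ell^{\alpha_\ell}$ by keeping a prefix and adding one to all later letters. The empty prefix contributes $\phi^{(1)}$. The prefixes ending in the letter $k$ contribute
\[
\prod_{j<k}x_j^{\alpha_j}\cdot\sum_{a=1}^{\alpha_k}x_k^ax_{k+1}^{\alpha_k-a}\cdot\prod_{k<j\le\ell}x_{j+1}^{\alpha_j}=x_k\,\frac{\phi^{(k+1)}-\phi^{(k)}}{x_k-x_{k+1}}.
\]
Since $\phi^{(k+1)}=\phi^{(k)}$ for $k>\ell$, we get $F_\alpha(\x_{\ell+1})=\Theta\phi$.
\end{proof}

\section{Quasisymmetric polynomials of arbitrary degree}\label{sec:qsym}

\subsection{Fundamental quasisymmetric polynomials}
For the sake of the induction, we prove Theorem~\ref{thm:2}(1) with the empty composition included.

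\begin{proposition}\label{prop:vanish}
If $p\in\bQ(t)[\x_n]$ is homogeneous of degree $e$ and $e+\ell^+(\alpha)<m\le n$, then $D_n\big(pF_\alpha(\x_m)\big)=0$.
\end{proposition}

\begin{proof}
We use induction on $(n,|\alpha|,m)$ in lexicographic order, the statement for a triple covering all $p$. If $\alpha=\varnothing$, then $e<n-1$ and the claim holds for degree reasons. Let $\alpha\ne\varnothing$ and $\ell=\ell(\alpha)$.\smallskip

\noindent\textbf{Case I: $e=0$.} We may take $p=1$. If $m=\ell+1$, apply Corollary~\ref{cor:base}. If $m\ge\ell+2$, then $\ell<m-1$ and $1+\ell^+(\alpha^-)<m^-$. By induction, $D_n$ annihilates both terms on the right of \eqref{eq:last}.\smallskip

\noindent\textbf{Case II: $e\ge1$.} Choose $c\in\bQ(t)$ such that $p-c(x_1+\dots+x_n)^e$ vanishes at $(t^{n-1},\dots,t,1)$. Being homogeneous, this difference lies in the ideal generated by the forms $x_i-tx_{i+1}$. The symmetric term $c(x_1+\dots+x_n)^e$ contributes zero by Case I. We may therefore assume that
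\[
p=(x_i-tx_{i+1})\,p'(x_1,\dots,x_i)\,p''(x_{i+1},\dots,x_n)
\]
for monomials $p',p''$ whose degrees add up to $e-1$.

If $i\ge m$, then $D_i(p'F_\alpha(\x_m))=0$ by induction, and Lemma~\ref{lem:split} applies. If $i<m$, expand $F_\alpha(\x_m)$ by \eqref{eq:coproduct}. Suppose that the pair $(\beta,\gamma)$ gives a nonzero contribution. Lemma~\ref{lem:split} and the induction hypothesis for $D_i$ and $D_{n-i}$ then force
\[
\deg p'+\ell^+(\beta)\ge i\qquad\text{and}\qquad\deg p''+\ell^+(\gamma)\ge m-i.
\]
Adding these gives $(e-1)+(\ell+1)\ge m$, contrary to our assumption.
\end{proof}

\subsection{Monomial quasisymmetric polynomials}
At $q=1$ the monomial basis behaves equally well. Recall that $\ds{f(\x_m)}$ means $\ds{f(\x_n)}$ when $m>n$.

\begin{proposition}\label{prop:M}
For a composition $\alpha$ of any size and of length $1\le\ell\le n$, we have
\[
\sum_{m\ge1}\ds{M_\alpha(\x_m)}z^m=z^\ell(1-z)^{n-1-\ell}\ds{\x^\alpha}.
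\]
\end{proposition}

\begin{proof}
Put $t=1$, so that $\Omega(v_1,\dots,v_r)=\prod_i(v_i-v_{i+1})^{-1}$. Let $L(z)$ be the left side multiplied by $1-z$. Since $M_\alpha(\x_m)-M_\alpha(\x_{m-1})$ consists of the monomials of $M_\alpha$ with last variable $x_m$,
\[
L(z)=\sum_{(y_1,\dots,y_\ell)}y_1^{\alpha_1}\cdots y_\ell^{\alpha_\ell}\sum_{\mathbf v}z^{\mathrm{pos}(\mathbf v)}\,\Omega(\mathbf v).
\]
Here $(y_1,\dots,y_\ell)$ runs over sequences of distinct variables from $\x_n$, the word $\mathbf v$ runs over the orderings of $\x_n$ containing it as a subword, and $\mathrm{pos}(\mathbf v)$ is the position of $y_\ell$.

Build $\mathbf v$ by inserting the other $n-\ell$ variables in a fixed order. By the usual partial fraction identity, inserting $y$ between $v_i$ and $v_{i+1}$ multiplies $\Omega$ by $(v_i-y)^{-1}-(v_{i+1}-y)^{-1}$. At either end of the word, the term of the missing neighbour is omitted. These factors add up to $-(y_\ell-y)^{-1}$ over the slots before $y_\ell$, and to $(y_\ell-y)^{-1}$ over the slots after it. Each insertion thus multiplies the inner sum by $(1-z)/(y_\ell-y)$.

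It follows that $L(z)=Cz^\ell(1-z)^{n-\ell}$ with $C$ independent of $z$. The coefficient of $z^\ell$ gives $C=\ds{M_\alpha(\x_\ell)}=\ds{\x^\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:vanish}, $\qds{F_\alpha(\x_m)}=0$ if $1\le\ell(\alpha)<m$. Since $F_\alpha(\x_m)$ is $\x^\alpha$ for $\ell(\alpha)=m$ and $0$ for $\ell(\alpha)>m$, we obtain \eqref{eq:mainF}.

It suffices to check \eqref{eq:mainM} for $f=M_\alpha$. Let $\ell=\ell(\alpha)$. Then $\pk M_\alpha(\x_j)=\binom j\ell\x^\alpha$, so the left side equals $z^\ell(1-z)^{-\ell-1}\ds{\x^\alpha}$. If $\ell\le n$, Proposition~\ref{prop:M} gives the same value for the right side. If $\ell>n$, both sides vanish.
\end{proof}

\begin{remark}
Proposition~\ref{prop:M} gives $\ds{M_\alpha(\x_n)}=0$ whenever $1\le\ell(\alpha)<n$. This is special to $q=1$, since $D_3(M_{(3,2)}(\x_3))=(1-t)x_1x_2x_3$. So $F_\alpha$ cannot be replaced by $M_\alpha$ in Theorem~\ref{thm:2}(1).
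\end{remark}

Any expansion into fundamental quasisymmetric functions can be fed into \eqref{eq:mainF}. For instance, $s_\lambda=\sum_TF_{\comp(T)}$, where $T$ runs over the standard Young tableaux of shape $\lambda$ and $\comp(T)$ is the descent composition. The tableau count of \cite{NT} for $|\lambda|=n-1$ therefore extends as follows.

\begin{corollary}
For every nonempty partition $\lambda$ and $m\le n$, we have $\qds{s_\lambda(\x_m)}=\sum_T\qds{\x^{\comp(T)}}$, summed over the standard Young tableaux of shape $\lambda$ with $m-1$ descents.
\end{corollary}

\section{Decomposition in arbitrary degree}\label{sec:decomposition}
Let $\mathcal Z_n$ be the $\bQ$-span of the products $pF_\alpha(\x_n)$, where $p$ is a monomial in $\x_n$ and $\deg p+\ell^+(\alpha)<n$. This is a graded subspace of $\bQ[\x_n]$, and $D_n$ vanishes on it by Proposition~\ref{prop:vanish}.

\begin{lemma}\label{lem:nested}
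We have $\mathcal Z_m\subseteq\mathcal Z_{m+1}$.
\end{lemma}

\begin{proof}
We show by induction on $|\alpha|$ that $pF_\alpha(\x_m)\in\mathcal Z_{m+1}$ for every monomial $p$ in $\x_{m+1}$ with $\deg p+\ell^+(\alpha)<m$. This is clear for $\alpha=\varnothing$. Otherwise \eqref{eq:last} gives
\[
pF_\alpha(\x_m)=pF_\alpha(\x_{m+1})-p\,x_{m+1}F_{\alpha^-}(\x_{m'}),
\]
where either $m'=m+1$ and $\ell^+(\alpha^-)=\ell(\alpha)$, or $m'=m$ and $\ell^+(\alpha^-)=\ell(\alpha)-1$. The first term on the right lies in $\mathcal Z_{m+1}$. So does the second, by definition if $m'=m+1$ and by induction if $m'=m$.
\end{proof}

As in \cite{ABB}, we now look at leading monomials. We use the lexicographic order with $x_n>\dots>x_1$.

\begin{lemma}\label{lem:leading}
Every monomial $\x^\bc\in\bQ[\x_n]$ that is not $n$-Catalan is the leading monomial of a homogeneous element of $\mathcal Z_n$.
\end{lemma}

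\begin{proof}
Choose $i<n$ with $c_1+\dots+c_i<i$. For $i<m\le n$ we construct a homogeneous $f_m\in\mathcal Z_m$ with leading monomial $x_1^{c_1}\cdots x_m^{c_m}$. Start with $f_{i+1}=x_1^{c_1}\cdots x_i^{c_i}F_{(c_{i+1})}(\x_{i+1})$, reading $(0)$ as $\varnothing$.

Suppose $f_m$ is given, and let $a=c_{m+1}$. If $a=0$, take $f_{m+1}=f_m$, which is allowed by Lemma~\ref{lem:nested}. If $a>0$, write $f_m$ as a combination of spanning elements $pF_\alpha(\x_m)$ of its degree, and replace each by $pF_{(\alpha,a)}(\x_{m+1})\in\mathcal Z_{m+1}$. Up to terms of smaller degree in $x_{m+1}$, the polynomial $F_{(\alpha,a)}(\x_{m+1})$ equals $F_\alpha(\x_m)x_{m+1}^a$. The resulting $f_{m+1}$ thus has the same leading monomial as $f_mx_{m+1}^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Part (1) is contained in Proposition~\ref{prop:vanish}. For (2), repeated use of Lemma~\ref{lem:leading} gives $f=g'+h'$ in degree $d$, where $g'$ is a combination of $n$-Catalan monomials and $h'\in\mathcal Z_n$.

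An $n$-Catalan monomial of degree $d$ is also $(d+1)$-Catalan, since its partial sums equal $d$ from the $n$th on. Hence $g'\in K_{d+1}^\dagger$. By Lemma~\ref{lem:nested}, $h'\in\mathcal Z_{d+1}$. A spanning element of $\mathcal Z_{d+1}$ of degree $d$ must have $\alpha\ne\varnothing$, so $h'\in K_{d+1}$. Theorem~\ref{thm:ABB} in $d+1$ variables now gives $g=g'$ and $h=h'$. In particular $g,h\in\bQ[\x_n]$ and $D_n(h)=0$.
\end{proof}

\section{$q$-divided symmetrization of Schubert polynomials}\label{sec:schubert}
A \emph{Hessenberg function} is a weakly increasing map $\eta$ from $\{1,\dots,n\}$ to itself with $\eta(i)\ge i$. Set
\[
G_\eta\coloneqq\prod_{i=1}^n\prod_{j>\eta(i)}(x_i-tx_j).
\]

\begin{theorem}\label{thm:hess}
For every Hessenberg function $\eta$ and every Schubert polynomial $\schub_w\in\bZ[\x_n]$, the polynomial $\partial_{w_0}(\schub_wG_\eta)$ is an $\bN[t]$-linear combination of the $P_\mu(\x_n;t)$.
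\end{theorem}

By \eqref{eq:D}, Theorem~\ref{thm:3} is the case $\eta=(2,3,\dots,n,n)$. Our plan is to multiply $G_\eta$ by the series dual to $P_\mu$, and to realize the product as the character of a module filtered by Kra\'skiewicz--Pragacz modules.

\subsection{Kra\'skiewicz--Pragacz modules}
Let $G=GL_n(\bC)$, let $B$ be its upper triangular subgroup, and let $\fg\supset\fb\supset\fn$ be the spaces of all, upper triangular, and strictly upper triangular matrices. Modules are rational, and either finite-dimensional or graded with finite-dimensional components. Let $V_j\subseteq\bC^n$ be the span of the first $j$ basis vectors, so that $\ch V_j=x_1+\dots+x_j$. For $a\in\bZ^n$, let $\bC_a$ be the one-dimensional $B$-module with character $\x^a$. We write $\epsilon_i$ for the unit vectors and $\rho=(n-1,\dots,1,0)$.

For $w$ with Lehmer code $a\in\bN^n$, Kra\'skiewicz and Pragacz \cite{KP} constructed a $B$-module $\KP_a=\KP_w$ with character $\schub_w$. The construction is compatible with increasing $n$. Adding $(1,\dots,1)$ to $a$ tensors $\KP_a$ with $\det$, and this defines $\KP_a$ and $\schub_a=\ch\KP_a$ for all $a\in\bZ^n$. Each $V_j$ with $j\ge1$ is such a module. A \emph{KP filtration} is a filtration whose layers are of the form $\KP_a$. We use three results of Watanabe, which build on \cite{W1}.

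\begin{enumerate}
\item[(W1)] \cite[Corollary 2.6, Theorem 4.1]{W2} The class of modules with a KP filtration is closed under direct summands, kernels of surjections, and tensor products.
\item[(W2)] \cite[Lemma 4.2]{W2} For $w\in S_N$ there is an exact sequence $0\to\KP_w\to T_w\to C_w\to0$ of modules over the upper triangular subgroup of $GL_N$. Here $T_w=\bigotimes_{j=1}^{N-1}\ext{l_j}\bC^j$ for suitable $l_j$, and $C_w$ is filtered by modules $\KP_u$ with $u\in S_N$ and $u^{-1}>_{\rm lex}w^{-1}$.
\item[(W3)] \cite[Theorem 3.1 and the sentence after its proof]{W3} There is a partial order $\prec$ on $\bZ^n$ such that, for each finite order ideal $\Lambda$, the $B$-modules with all weights in $\Lambda$ form a highest weight category. Its standard objects are $\Delta(a)=\KP_a$ and its costandard objects are $\nabla(a)=\KP_{\rho-a}^*\otimes\bC_\rho$.
\end{enumerate}

By the definition of this order, $b\prec a$ implies $|b|=|a|$ and $v^{-1}>_{\rm lex}w^{-1}$, where $v$ and $w$ have codes $b+(r^n)$ and $a+(r^n)$ for large $r$. It follows that
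\[
\Lambda_k\coloneqq\{a\in\bN^n:|a|=k\}
\]
is an order ideal. Indeed, $a\in\bN^n$ if and only if $w^{-1}$ begins with $n+1,\dots,n+r$. Since $v$ has no descent after position $n$, we have $v^{-1}(j)\le n+j$ for all $j$. So if $w^{-1}$ begins in this way, then so does $v^{-1}$.

We call a $B$-module \emph{good} if its dual has a KP filtration. A graded module is good if all its components are. By (W1), good modules are closed under summands, tensor products and cokernels of injections, and they are clearly closed under extensions. Every $G$-module is good, since its dual is a summand of a sum of modules $V_n^{\otimes r}\otimes\det^s$.

We need a lift of the divided difference $\partial_i$ to good modules. For $i<n$, let $\mathsf P_i\supset B$ be the stabilizer of all the $V_j$ with $j\neq i$. For a $B$-module $X$ and $p=0,1$, consider the $B$-module
\[
I_i^p(X)\coloneqq R^p\ind_B^{\mathsf P_i}(X\otimes\bC_{\epsilon_i}).
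\]
On $\mathsf P_i/B\cong\mathbb P^1$, the module $\bC_{\epsilon_i}=V_i/V_{i-1}$ gives the line bundle $\mathcal O(-1)$. Hence, for a $\mathsf P_i$-module $W$,
\begin{equation}\label{eq:P1}
I_i^0(W)=I_i^1(W)=0,\qquad I_i^0(W\otimes\bC_{-\epsilon_i})=W,\qquad I_i^1(W\otimes\bC_{-\epsilon_i})=0.
\end{equation}

\begin{lemma}\label{lem:functor}
If $X$ is good, then $I_i^1(X)=0$ and $I_i^0(X)$ is good.
\end{lemma}

\begin{proof}
We follow the induction by which Watanabe proves (W1). Let $\mathcal E$ be the class of all $B$-modules satisfying the conclusion. It is closed under twists by $\det^{\pm1}$. By the long exact sequence, it is also closed under extensions and cokernels of injections. Embed $G$ in the upper left corner of $GL_N$. It suffices to show that $\KP_w^*|_B\in\mathcal E$ for all $N\ge n$ and $w\in S_N$. By (W2) and descending induction on $w^{-1}$, this reduces to $T_w^*|_B\in\mathcal E$.

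We have $T_w=\ext{l}V_i\otimes W$, where $W$ is the product of the factors with $j\ne i$ and is a $\mathsf P_i$-module. There is an exact sequence
\[
0\to\big(\ext{l-1}V_{i-1}\otimes W\big)^*\otimes\bC_{-\epsilon_i}\to T_w^*\to\big(\ext{l}V_{i-1}\otimes W\big)^*\to0.
\]
By \eqref{eq:P1}, $I_i^1(T_w^*)=0$ and $I_i^0(T_w^*)=(\ext{l-1}V_{i-1}\otimes W)^*$. As a $B$-module, $\ext{l-1}V_{i-1}\otimes W$ is a direct sum of tensor products of exterior powers of the $V_j$. It has a KP filtration by (W1).
\end{proof}

\subsection{Functions on Hessenberg spaces}
Define
\[
H_\eta\coloneqq\{A\in\fg: A_{ji}=0\text{ for }j>\eta(i)\},\qquad\delta_\eta\coloneqq(n-\eta(i))_{1\le i\le n},\qquad X_\eta\coloneqq\bC[H_\eta]\otimes\bC_{-\delta_\eta}.
\]

\begin{proposition}\label{prop:good}
With $B$ acting on $H_\eta$ by conjugation, the graded module $X_\eta$ is good.
\end{proposition}

The proof separates the left and right actions of $B$. Two-sided filtrations of this kind, with Demazure modules in place of KP modules, go back to van der Kallen \cite{vdK}, and are studied for staircase matrices in \cite{FKM}.

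\begin{proof}
Let $(b,b')\in B\times B$ act on $H_\eta$ by $A\mapsto bAb'^{-1}$, and on $\bC_{-\delta_\eta}$ through $b'$. We claim that \emph{each component of $X_\eta$ has a $B\times B$-filtration with layers $Y\boxtimes Y'$, where $Y$ and $Y'$ are good}. The proposition follows by restricting to the diagonal and using (W1). We prove the claim by induction on $\dim H_\eta$.\smallskip

\noindent\textbf{Case I: $\eta$ is the identity.} Then $H_\eta=\fb$ and $\delta_\eta=\rho$. The component $\bC[\fb]_k$ is a subcoalgebra of $\bC[B]$. The modules over its dual algebra $\mathcal A$ are the $B$-modules whose matrix coefficients lie in $\bC[\fb]_k$.

These are exactly the $B$-modules with all weights in $\Lambda_k$. One inclusion is clear. For the other, let $\varphi$ be a matrix coefficient of a module with weights in $\Lambda_k$. For $u,u'$ upper unitriangular and $d$ diagonal, $\varphi(udu')$ is a polynomial in $(u,d,u')$, homogeneous of degree $k$ in $d$. Write $\varphi=\psi/\prod_iA_{ii}^{e_i}$ in lowest terms, with $\psi\in\bC[\fb]$. If $e_i>0$, then $\psi(udu')=0$ whenever $d_{ii}=0$. By row and column reduction, every matrix in $\fb$ with exactly one zero on the diagonal has the form $udu'$. So $A_{ii}$ divides $\psi$, a contradiction. Hence $\varphi\in\bC[\fb]_k$.

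By (W3), the algebra $\mathcal A$ is therefore quasi-hereditary \cite{CPS}. A quasi-hereditary $\bC$-algebra has a chain of two-sided ideals whose layers are the bimodules $\Delta(a)\otimes_{\bC}\nabla(a)^*$ \cite{CPS,DR}. Indeed, each layer of a maximal heredity chain is $\bar{\mathcal A}e\bar{\mathcal A}\cong\bar{\mathcal A}e\otimes_{\bC} e\bar{\mathcal A}$, for a quotient algebra $\bar{\mathcal A}$ and a primitive idempotent $e$ with $\bar{\mathcal A}e=\Delta(a)$ and $e\bar{\mathcal A}=\nabla(a)^*$. Thus the $B\times B$-module $\mathcal A=\bC[\fb]_k^*$ has layers $\KP_a\boxtimes(\KP_{\rho-a}\otimes\bC_{-\rho})$ for $a\in\Lambda_k$. The component of degree $k$ of $X_\eta$ then has layers $\KP_a^*\boxtimes\KP_{\rho-a}^*$, as claimed.\smallskip

\noindent\textbf{Case II: $\eta$ is not the identity.} Let $i$ be minimal with $\eta(i)=\eta(i+1)$, and call this value $j$. Lowering $\eta(i)$ to $j-1$ gives a Hessenberg function $\theta$, with $\delta_\theta=\delta_\eta+\epsilon_i$. Since $\eta(i)=\eta(i+1)$, the space $H_\eta$ is stable under right multiplication by $\mathsf P_i$, and $\delta_\eta$ is a character of $\mathsf P_i$. So $X_\eta$ is a $B\times\mathsf P_i$-module.

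The hyperplane $H_\theta\subset H_\eta$ is cut out by the function $A_{ji}$, which has weight $(-\epsilon_j,\epsilon_i)$. Multiplication by $A_{ji}$ gives an exact sequence of $B\times B$-modules
\[
0\to(X_\eta)_{k-1}\otimes(\bC_{-\epsilon_j}\boxtimes\bC)\to(X_\eta)_k\otimes(\bC\boxtimes\bC_{-\epsilon_i})\to(X_\theta)_k\to0.
\]
Apply $I_i^\bullet$ for the second factor. By \eqref{eq:P1} we obtain $I_i^0((X_\theta)_k)\cong(X_\eta)_k$. By induction, $(X_\theta)_k$ has a filtration with layers $Y\boxtimes Y'$, where $Y$ and $Y'$ are good. Lemma~\ref{lem:functor} shows that $I_i^1$ vanishes on each layer. Hence $(X_\eta)_k$ has a filtration with layers $Y\boxtimes I_i^0(Y')$, and $I_i^0(Y')$ is good by the same lemma.
\end{proof}

\subsection{The Springer resolution}
A vector in $\bZ^n$ is \emph{dominant} if it is weakly decreasing. For dominant $\lambda$, let $s_\lambda$ be the character of the irreducible $G$-module of highest weight $\lambda$, and put $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$. For dominant $\lambda$ and $\nu$ let
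\[
K_{\lambda\nu}(t)\coloneqq\sum_{w\in S_n}\mathrm{sgn}(w)\,\big[\x^{w(\lambda+\rho)-\nu-\rho}\big]\prod_{i<j}\frac1{1-tx_i/x_j},\qquad\mathcal Q_\nu\coloneqq\sum_\lambda K_{\lambda\nu}(t)s_\lambda.
\]
Each power of $t$ in $\mathcal Q_\nu$ has a symmetric Laurent polynomial as its coefficient. For partitions, the $K_{\lambda\mu}(t)$ are the Kostka--Foulkes polynomials, so $s_\lambda=\sum_\mu K_{\lambda\mu}(t)P_\mu$ \cite[III.6]{Mac}. The definition gives $K_{\lambda^*\mu^*}=K_{\lambda\mu}$. Also, the trivial character $s_0$ occurs once in $s_\lambda s_\kappa$ if $\kappa=\lambda^*$, and does not occur otherwise. Therefore every symmetric polynomial $f$ satisfies
\begin{equation}\label{eq:extract}
[P_\mu]\,f=[s_0]\,\big(f\,\mathcal Q_{\mu^*}\big).
\end{equation}

Let $\tN=\{(A,gB)\in\fg\times G/B: A\in g\fn g^{-1}\}$. This variety is smooth and irreducible of dimension $2\binom n2$, and proper over $\fg$. For dominant $\nu$, let $\mathcal L_\nu$ be the pullback to $\tN$ of the globally generated line bundle $G\times_B\bC_{-\nu}$. Then $\mathcal M_\nu\coloneqq H^0(\tN,\mathcal L_\nu)$ is a finitely generated, graded, $G$-equivariant $\bC[\fg]$-module.

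\begin{theorem}[Broer \cite{Br}]\label{thm:broer}
For dominant $\nu$ we have $H^p(\tN,\mathcal L_\nu)=0$ for all $p>0$, and $\sum_kt^k\ch\big((\mathcal M_\nu)_k^*\big)=\mathcal Q_\nu$.
\end{theorem}

\begin{lemma}\label{lem:tor}
For $p>0$ we have $\Tor_p^{\bC[\fg]}(\mathcal M_\nu,\bC[H_\eta])=0$.
\end{lemma}

\begin{proof}
Let $c$ be the number of coordinates $A_{ji}$ with $j>\eta(i)$, so that $\dim H_\eta/\fb=\binom n2-c$. Let $\mathcal Y\subset\tN$ be their common zero scheme. Since $H_\eta$ is $B$-stable, the part of $\mathcal Y$ over the cell $BwB/B$ has dimension
\[
\ell(w)+\dim(w\fn w^{-1}\cap H_\eta)\le\ell(w)+\dim(w\fn w^{-1}\cap\fb)+\dim H_\eta/\fb=2\binom n2-c.
\]
So $\mathcal Y$ has codimension $c$ in the smooth variety $\tN$. The Koszul complex of our $c$ functions, placed in degrees $-c,\dots,0$, is thus a resolution of $\mathcal O_{\mathcal Y}$.

Tensor this complex with $\mathcal L_\nu$. Its hypercohomology is then $H^\bullet(\mathcal Y,\mathcal L_\nu)$, which vanishes in negative degrees. Its terms are sums of copies of $\mathcal L_\nu$, so by Theorem~\ref{thm:broer} the hypercohomology is computed by the complex of global sections. That is the Koszul complex of $\mathcal M_\nu$, whose cohomology in degree $-p$ is the Tor group in the statement.
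\end{proof}

\begin{proposition}\label{prop:dual}
For dominant $\nu$, the coefficient of each power of $t$ in $G_\eta\mathcal Q_\nu$ is the character of a module with a KP filtration.
\end{proposition}

\begin{proof}
Consider the graded $B$-module $Z=\mathcal M_\nu\otimes_{\bC[\fg]}X_\eta$. By Lemma~\ref{lem:tor}, it is resolved by the Koszul complex $\mathcal M_\nu\otimes\ext{\bullet}(\fg/H_\eta)^*\otimes\bC_{-\delta_\eta}$. Hence
\[
\sum_kt^k\ch(Z_k^*)=\mathcal Q_\nu\;\x^{\delta_\eta}\prod_{i}\prod_{j>\eta(i)}(1-tx_j/x_i)=G_\eta\mathcal Q_\nu.
\]
It remains to show that $Z$ is good, and for this we resolve the other factor. As $G$ is reductive, the minimal graded free resolution of $\mathcal M_\nu$ can be chosen $G$-equivariant. It has finite length, and its terms are $U_p\otimes\bC[\fg]$ for finite-dimensional graded $G$-modules $U_p$. By Lemma~\ref{lem:tor}, tensoring with $X_\eta$ gives an exact sequence of graded $B$-modules
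\[
0\to U_r\otimes X_\eta\to\dots\to U_0\otimes X_\eta\to Z\to0.
\]
Each $U_p\otimes X_\eta$ is good by Proposition~\ref{prop:good} and (W1). Good modules are closed under cokernels of injections. Working from the left, we conclude that $Z$ is good.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hess} and~\ref{thm:3}]
Since $\mathcal Q_{\mu^*}$ is symmetric, \eqref{eq:extract} gives
\[
[P_\mu]\,\partial_{w_0}(\schub_wG_\eta)=[s_0]\,\partial_{w_0}\big(\schub_w\,G_\eta\mathcal Q_{\mu^*}\big).
\]
By Proposition~\ref{prop:dual} and (W1), the coefficient of each power of $t$ in $\schub_wG_\eta\mathcal Q_{\mu^*}$ is a sum of Laurent polynomials $\schub_a$ with $a\in\bZ^n$. The operator $\partial_{w_0}$ sends a Schubert polynomial in $\x_n$ to zero or to a Schur polynomial, and it commutes with division by $x_1\cdots x_n$. So each $\partial_{w_0}\schub_a$ is zero or some $s_\lambda$. The right side therefore has coefficients in $\bN$, and the left side is a polynomial in $t$.
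\end{proof}

\subsection{Stronger forms of positivity}
Schur polynomials expand positively in Lascoux's atoms \cite{Las}, and these expand positively in the $P_\mu$. Neither basis can replace the $P_\mu$ in Theorem~\ref{thm:3}.

\begin{example}
The monomial $x_1^3x_2^2$ is a Schubert polynomial, and
\[
D_3(x_1^3x_2^2)=s_{21}-t\,s_{111}=P_{21}+t^2P_{111}.
\]
So Schur positivity fails.
\end{example}

\begin{example}
Let $\gamma_i=\epsilon_i-\epsilon_{i+1}$. The atom $N_\lambda$ is the sum of $t^{k_1+\dots+k_{n-1}}P_\mu$ over the partitions $\mu=\lambda-\sum k_i\gamma_i$ with all $k_i\in\bN$. Take $n=4$, the Schubert polynomial $f=\partial_2(x_1^7x_2^6x_3^3)$, and $\kappa=(6,4,2,0)$. Moving $\partial_2$ to the other factor in \eqref{eq:D} gives
\[
D_4(f)=\partial_{w_0}\big(x_1^7x_2^6x_3^3(x_1-tx_4)(x_1-t^2x_4)\big)=s_{642}-(t+t^2)s_{5421}+t^3s_{4422}.
\]
For $S\subseteq\{1,2,3\}$ put $\kappa_S=\kappa-\sum_{i\in S}\gamma_i$. The coefficient of $P_{\kappa_S}$ in $D_4(f)$ is $t+t^2$ for $S=\{1,2\}$ and $S=\{2,3\}$. It is $t^2+t^3$ for $S=\{1,2,3\}$, and $t^{|S|}$ for the other subsets. By inclusion--exclusion, the coefficient of $N_{5421}$ is $-t^2$.
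\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:insert}}\label{app}
The coefficient of $\phi^{(k)}$ in the definition of $\Theta\phi$ is
\[
1+\frac{x_k}{x_{k-1}-x_k}+\frac{x_k}{x_{k+1}-x_k},
\]
where a fraction involving $x_0$ or $x_{n+1}$ is omitted. Let $r=n-1$ and $y=x_n$. Put $u_j=y/(x_j-y)$ for $1\le j\le r$, and $u_0=u_{r+1}=0$. Under $\sym_n$ we may rename the variables of each term so that the one missing from $\phi^{(k)}$ is $y$. This gives
\[
D_n(\Theta\phi)=\sym_n\Big(\frac{\phi(\x_r)\,\Omega(\x_r)}{y}\sum_{i=0}^r(1+u_i+u_{i+1})W_i\Big),
\]
where $W_i\coloneqq y\,\Omega(x_1,\dots,x_i,y,x_{i+1},\dots,x_r)/\Omega(\x_r)$. We show that the inner sum is zero. Set
\[
A_j\coloneqq\frac{x_j-ty}{x_j-y}=1+(1-t)u_j,\qquad B_j\coloneqq\frac{y-tx_j}{y-x_j}=t-(1-t)u_j.
\]
The definition of $\Omega$ gives $W_0=-u_1\prod_{j>1}B_j$ and $W_r=u_r\prod_{j<r}A_j$. For $0<i<r$ it gives
\begin{align*}
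W_i&=\frac{y\,(x_i-tx_{i+1})}{(x_i-y)(y-x_{i+1})}\prod_{j<i}A_j\prod_{j>i+1}B_j\\
&=\big(tu_i-u_{i+1}-(1-t)u_iu_{i+1}\big)\prod_{j<i}A_j\prod_{j>i+1}B_j.
\end{align*}
Let $E_i\coloneqq u_i(1+u_i)\prod_{j<i}A_j\prod_{j>i}B_j$ for $1\le i\le r$. The terms $i=0$ and $i=r$ of the inner sum are $-E_1$ and $E_r$. For $0<i<r$, apply the polynomial identity
\[
(1+a+b)\big(ta-b-(1-t)ab\big)=a(1+a)\big(t-(1-t)b\big)-b(1+b)\big(1+(1-t)a\big)
\]
with $a=u_i$ and $b=u_{i+1}$. It shows that the $i$th term is $E_i-E_{i+1}$. The inner sum is thus $-E_1+(E_1-E_r)+E_r=0$.\qed

\end{document}
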